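\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{latexsym}

\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}

\newenvironment{pf}{{\bf Proof.}}{\hfill$\Box$\\[1mm]}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\tr}{\triangleright}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ul}{U_q(\mathfrak{l}')}

\begin{document}
\begin{center}
{\LARGE Differential Calculi of Spectral Triples\\[1mm]
on Quantum Flag Manifolds}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The finite-dimensional covariant first-order differential calculi that can be realized by bounded commutators are classified on all quantum flag manifolds, and more generally on the quotients of a $q$-deformed compact simple Lie group by its quantized Poisson--Lie subgroups. Such a calculus comes from a spectral triple if and only if the space is a flag manifold and the calculus is the horizontal one. The triple can be chosen equivariant and $p$-summable for all $p>0$, with the maximal prolongation as its Connes calculus. For irreducible flag manifolds this realizes the whole de Rham complex of I.~Heckenberger and S.~Kolb.
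\end{abstract}

\section{Introduction}
A quantum space can be given differential forms by a spectral triple [C] or by a covariant differential calculus [W], and the two procedures often disagree. K.~Schm\"udgen showed that the $3D$- and $4D_\pm$-calculi on $SU_q(2)$ have no nonzero representation by bounded commutators [S1], although unbounded ones exist in great generality [S2]. On the other hand, U.~Kr\"ahmer realized the first-order Heckenberger--Kolb calculus [HK1] on every irreducible quantum flag manifold by bounded operators $df=i[D,f]$ with $D$ self-adjoint [K].

The purpose of this paper is to find the exact range of Kr\"ahmer's theorem and to extend it to forms of all degrees. We consider the quantizations of all spaces $G_0/K_0$, where $G_0$ is a simply connected compact simple Lie group and $K_0$ is a proper closed Poisson--Lie subgroup [NT2]. They include all flag manifolds, the Stiefel manifolds and odd spheres of type $A$, and the group itself.

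The first main result (Theorem~\ref{A}) lists the finite-dimensional covariant calculi that have a faithful bounded realization. Their tangent vectors are combinations of derivatives and difference operators along the maximal torus and of certain derivatives generated by simple root vectors. On a flag manifold only the last kind occurs, and together these derivatives define the \emph{horizontal calculus}.

The second main result (Theorem~\ref{B}) says that a finite-dimensional covariant calculus on one of our spaces is the calculus of a spectral triple precisely when the space is a flag manifold and the calculus is the horizontal one. No equivariance, summability or first-order condition is imposed on the triple. For the triple that we construct, Connes' differential algebra is the maximal prolongation of the horizontal calculus. In the irreducible case this is the de Rham complex of [HK3].

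Compactness of the resolvent was left open in [K]. For Dirac operators of that type it has been proved for the standard Podle\'s sphere [DS], for projective spaces [DD, DOS] and in rank two [M, DOW]. The spectral triples of [NT1] are isospectral to the classical ones and are not built from a finite-dimensional calculus. Our operator differs from all of these. It acts on a bundle of infinite rank, and we make no claim about the spectrum of Kr\"ahmer's operator. Coideal subalgebras that are not of the above quotient type, such as the non-standard Podle\'s spheres, are not covered.

Sections~\ref{p} and \ref{f} collect background material. In Sections~\ref{t} and \ref{m} we determine the tangent vectors and the fibres that are compatible with bounded operators. The Dirac operator is constructed in Section~\ref{d}, and the main results are stated and proved in Section~\ref{k}.

\section{Quantum groups}\label{p}
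We follow the conventions of [K] and refer to [KS, J] for the standard facts. Let $\mathfrak g$ be a complex simple Lie algebra with Cartan subalgebra $\mathfrak h$, simple roots $\alpha_i$, fundamental weights $\omega_i$, weight lattice $\mathbf P$ and Weyl vector $\rho$. Let $q>1$. In $U_q(\mathfrak g)$ we have
$$
\Delta(E_i)=E_i\otimes1+K_i\otimes E_i,\qquad
\Delta(F_i)=F_i\otimes K_i^{-1}+1\otimes F_i,\qquad E_i^*=K_iF_i,
$$
and $K_i$ acts on vectors of weight $\mu$ by $q^{\langle\mu,\alpha_i\rangle}$. Put $q_i=q^{\langle\alpha_i,\alpha_i\rangle/2}$ and $|\mu|^2=\langle\mu,\mu\rangle$. All $U_q(\mathfrak g)$-modules are finite-dimensional, of type 1, and carry an invariant inner product $(\cdot,\cdot)$, antilinear in the first variable. The irreducible ones are the $V_\lambda$, $\lambda\in\mathbf P^+$. The letter $C$ denotes positive constants which may change from line to line.

The Hopf $*$-algebra $A=\C_q[G]$ is spanned by the matrix coefficients $c_{\xi,\eta}(X)=(\xi,X\eta)$, and $A_\lambda$ denotes the span of those of $V_\lambda$. The coefficients of a module in an orthonormal basis form a unitary matrix over $A$. A functional $X$ on $A$ acts by $X\tr f=f_{(1)}X(f_{(2)})$. An element $\tau$ of the compact maximal torus $T$ acts on vectors of weight $\mu$ by $\tau^\mu$ and so defines a character of $A$. Similarly each $H\in\mathfrak h$ defines a functional on $A$.

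Let $h$ be the Haar state and $\|f\|^2=h(f^*f)$. Left multiplication is a faithful $*$-representation on $L^2(A)$, and the operators $\tau\tr$ are unitary. The $A_\lambda$ are mutually orthogonal, and for an orthonormal weight basis $\xi_k$ of $V_\lambda$ one has
\begin{equation}\label{schur}
h(c_{\xi_k,x}^*c_{\xi_l,y})=\delta_{kl}\,\gamma_k\,(x,y)/\dim_qV_\lambda ,
\end{equation}
where $\gamma_k>0$, and $\gamma_k=1$ if $\xi_k$ has weight zero. If $\xi,\eta$ are unit vectors of weights $\mu,\nu$, then $c_{\xi,\eta}$ is an eigenvector of the modular automorphism, and right multiplication by $c_{\xi,\eta}$ or $c_{\xi,\eta}^*$ has norm at most $q^{C(|\mu|+|\nu|)}$.

\section{Quantum homogeneous spaces}\label{f}
Fix a proper subset $I$ of the Dynkin diagram and a closed subgroup $Z\subset T$ containing the coroot circles of the $\alpha_i$, $i\in I$. Its annihilator $Z^\perp\subset\mathbf P$ consists of combinations of the $\omega_r$, $r\notin I$. Let $\Ul$ be generated by $E_i,F_i,K_i^{\pm1}$, $i\in I$, let $\K$ be generated by $\Ul$ and $Z$, and put
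$$
B=\{f\in A\mid X\tr f=\eps(X)f\ \ \forall X\in\K\},\qquad B^+=B\cap\ker\eps .
$$
Then $\Delta(B)\subset A\otimes B$. The pairs $(I,Z)$ parametrize the proper closed Poisson--Lie subgroups [NT2, Proposition 1.1]. The action of $T$ gives a grading $B=\bigoplus_{\nu\in Z^\perp}B_\nu$. Here $B_0=\C_q[M]$ is the algebra of the quantum flag manifold determined by $I$, and $B=B_0$ if and only if $Z=T$.

If $w$ is a $\K$-fixed unit vector in a $U_q(\mathfrak g)$-module with orthonormal basis $u_k$, we call the family $b_k=c_{u_k,w}\in B$ a \emph{column}. It satisfies $\sum_kb_k^*b_k=1$. The products of the entries of two columns form a column. Every $\nu\in Z^\perp$ is the weight of some such $w$, namely a tensor product of a highest and a lowest weight vector. Hence
\begin{equation}\label{strong}
1\in B_{-\nu}B_\nu,\qquad c_{w,w}\in B_\nu,\qquad\eps(c_{w,w})=1 .
\end{equation}

Let $\varpi=\sum_{r\notin I}\omega_r$, let $v\in V_\varpi$ be a highest weight unit vector, and put
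$$
t_\xi=c_{\xi,v},\qquad z_{\xi\eta}=t_\xi t_\eta^*,\qquad\xi,\eta\in V_\varpi .
$$
The $t_\eta^*$ are the coefficients of the dual module at a lowest weight unit vector $v'$. The $z_{\xi\eta}$ generate $B_0$, see [St] or [HK1, Proposition 3.2]. For $\xi,\zeta$ of weights $\mu,\nu$, the triangularity of the $R$-matrix gives the standard relations (cf.\ [J, Section 9.1])
\begin{align}
t_\xi t_\zeta&=q^{\langle\mu,\nu\rangle-|\varpi|^2}t_\zeta t_\xi+\textstyle\sum t_{\zeta'}t_{\xi'},\label{r1}\\
t_\xi t_\zeta^*&=q^{|\varpi|^2-\langle\mu,\nu\rangle}t_\zeta^*t_\xi+\textstyle\sum t_{\zeta'}^*t_{\xi'}.\label{r2}
\end{align}
In both sums the $\xi'$ have weights $<\mu$, and in (\ref{r2}) the $\zeta'$ have weights $<\nu$. If $\zeta$ runs through an orthonormal weight basis, then
\begin{equation}\label{r3}
\sum_\zeta t_\zeta^*t_\zeta=1=\sum_\zeta\theta_\zeta\,t_\zeta t_\zeta^*,\qquad
\theta_\zeta=q^{2\langle\rho,\varpi-\mathrm{wt}\,\zeta\rangle}.
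\end{equation}

A \emph{calculus} is a $B$-bimodule $\Gamma$ with a derivation $d:B\to\Gamma$ such that $\Gamma=B\,dB$. It is a $*$-calculus if $(f\,dg)^*=d(g^*)f^*$ is well defined. It is covariant if $f\,dg\mapsto f_{(1)}g_{(1)}\otimes f_{(2)}dg_{(2)}$ is well defined. Its \emph{fibre} is the right $B$-module $V=\Gamma/B^+\Gamma$, and its dimension is $\dim V$. We write $[\omega]\in V$ for the class of $\omega\in\Gamma$.

Let $\Gamma$ be covariant and finite-dimensional. We regard its \emph{tangent space} $\T=V^*$ as a space of functionals on $B$ by $X(f)=X([df])$. The Leibniz rule gives
\begin{equation}\label{leib}
X([df]g)=X(fg)-\eps(f)X(g).
\end{equation}
By Takeuchi's equivalence [T, MS], $\T$ is a $\K$-module under convolution and
\begin{equation}\label{tak}
\Gamma\simeq\Hom_\K(\T,A),\qquad(f\,dg)(X)=f\,(X\tr g),\qquad[\omega]=\eps\circ\omega .
\end{equation}
The coaction on $\Gamma$ is induced by $\Delta$. The calculus is determined by $\T$. Conversely, every finite-dimensional $\K$-stable space $\T$ of functionals vanishing at $1$ arises in this way, provided that $X(\,\cdot\,g)\in\T+\C\eps$ for all $X\in\T$, $g\in B$ [HK2, Corollary 5]. As a $\K$-module, $\T$ embeds in some $U_q(\mathfrak g)$-module.

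\section{The tangent space}\label{t}
For $\tau\in T$ we call a functional $X$ on $B$ a \emph{$\tau$-derivation} if
$$
X(fg)=X(f)\tau(g)+\eps(f)X(g).
$$
For example, $\tau-\eps$ is a $\tau$-derivation, and each $H\in\mathfrak h$ is an $\eps$-derivation. For $r\notin I$ let $\T_r^+$ and $\T_r^-$ be the restrictions to $B$ of $\Ul E_r$ and $\Ul F_r$. Call $r$ \emph{admissible} if $\langle\nu,\alpha_r\rangle=0$ for all $\nu\in Z^\perp$. Then $K_r$ acts trivially on $B$, and the coproduct formulas show that $\T_r^\pm$ consists of $\eps$-derivations. All $r\notin I$ are admissible if and only if $Z=T$. Put
\begin{equation}\label{DD}
\D=\sum_{r\ \mathrm{admissible}}(\T_r^++\T_r^-)\;+\;\mathfrak h|_B\;+\;\mathrm{span}\{(\tau-\eps)|_B\mid\tau\in T\}.
\end{equation}

The formula $X^\dagger(f)=\overline{X(f^*)}$ defines an involution of the space of $\eps$-derivations. It exchanges $\T_r^+$ and $\T_r^-$, and $(X^\dagger\tr f)^*=X\tr f^*$.

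\begin{prop}\label{der}
Every $\tau$-derivation of $B$ lies in $\D$. If $Z=T$, then $\D=\bigoplus_{r\notin I}(\T_r^+\oplus\T_r^-)$, and the summands are pairwise non-isomorphic irreducible $\K$-modules, with lowest weight $\alpha_r$ and highest weight $-\alpha_r$, respectively.
\end{prop}
\begin{pf}
Suppose first that $Z=T$, so that $X$ is an $\eps$-derivation of $B_0$. In an orthonormal weight basis, $(z_{\xi\eta})$ is an idempotent matrix which $\eps$ maps to the projection onto $v$. Hence $X(z_{\xi\eta})=0$ unless exactly one of $\xi,\eta$ equals $v$. Define $x\perp v$ by $X(z_{\xi v})=(\xi,x)$. Then $X$ is determined by $x$ and by the corresponding vector of $X^\dagger$.

By (\ref{r2}),
$$
t_\xi t_\zeta t_v^*t_v^*\in q^{\langle\varpi,\varpi-\mathrm{wt}\,\zeta\rangle}z_{\xi v}z_{\zeta v}+(B^+)^2 .
$$
The left side depends only on the projection of $\xi\otimes\zeta$ to $V_{2\varpi}\subset V_\varpi\otimes V_\varpi$. Applying $X$, we find that each component $y$ of $x$, of weight $\varpi-\beta$ say, satisfies
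\begin{equation}\label{cart}
y\otimes v+q^{\langle\varpi,\beta\rangle}v\otimes y\in V_{2\varpi}.
\end{equation}
The weight vectors $y\perp v$ with this property span a $\K$-submodule. Let $y$ be a highest weight vector of this submodule. Then $y'=E_ry\ne0$ for some $r\notin I$, and
$$
y'\otimes v+q^{\langle\varpi,\beta+\alpha_r\rangle}v\otimes y'\in V_{2\varpi}.
$$
Suppose $\gamma=\beta-\alpha_r\neq0$. Every vector of weight $2\varpi-\gamma$ in $V_{2\varpi}$ is $Y(v\otimes v)$ for a polynomial $Y$ in the $F_i$ of weight $-\gamma$. Its components in $V_\varpi\otimes v$ and $v\otimes V_\varpi$ are $q^{-\langle\varpi,\gamma\rangle}Yv\otimes v$ and $v\otimes Yv$. This forces $\langle\varpi,\beta+\alpha_r\rangle=\langle\varpi,\beta-\alpha_r\rangle$, which is false. So $y\in\C F_rv$, and therefore $x\in\bigoplus_r\Ul F_rv$.

For $Y\in\Ul$, the derivation $YF_r$ has the vector $q^{\langle\varpi,\alpha_r\rangle}YF_rv$ and vanishes on all $z_{v\eta}$. Hence $X\mapsto x$ maps $\T_r^-$ bijectively onto the irreducible module $\Ul F_rv$. Together with the involution $\dagger$ this proves all claims for $Z=T$.

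Now let $Z$ be arbitrary. We have $X|_{B_0}=\sum_rX_r|_{B_0}$ with $X_r\in\Ul E_r+\Ul F_r$. Let $f\in B_0\cap B^+$ and $\nu\in Z^\perp$, and choose $a\in B_\nu$, $a'\in B_{-\nu}$ with $\eps(a)=\eps(a')=1$. The derivation rule and the coproduct formulas give
$$
X(a'fa)=\tau^\nu X(f),\qquad X_r(a'fa)=q^{-\langle\nu,\alpha_r\rangle}X_r(f).
$$
So $\tau^\nu=q^{-\langle\nu,\alpha_r\rangle}$ whenever $X_r|_{B_0}\neq0$. As $|\tau^\nu|=1$, this means that $r$ is admissible and $\tau=\eps$ on $B$. Subtracting these $X_r$, we may assume $X|_{B_0}=0$.

If $b\in B_\nu\cap B^+$, then $b\in(B_0\cap B^+)B_\nu$ by (\ref{strong}), so $X(b)=0$. Thus $X=\varphi(\nu)\eps$ on $B_\nu$, where $\varphi(\nu+\nu')=\varphi(\nu)\tau^{\nu'}+\varphi(\nu')$. If $\tau=\eps$ on $B$, then $\varphi$ is additive and $X\in\mathfrak h|_B$. Otherwise, exchanging $\nu$ and $\nu'$ shows that $\varphi(\nu)$ is a constant multiple of $\tau^\nu-1$.
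\end{pf}

For $Z=T$ we call the calculus with tangent space $\D$ \emph{horizontal} and denote it by $\Gamma_{\mathrm{hor}}$. In the picture (\ref{tak}) its right module structure is $(\omega g)(X)=\omega(X)g$. It is a $*$-calculus with $\omega^*(X)=\omega(X^\dagger)^*$.

The dimension of $\T_r^\pm$ is the number of positive roots that contain $\alpha_r$ once and no other $\alpha_s$, $s\notin I$. So $\dim\Gamma_{\mathrm{hor}}\le2\dim_\C M$, with equality if and only if $M$ is irreducible. In that case $\Gamma_{\mathrm{hor}}$ is the Heckenberger--Kolb calculus $\Gamma_+\oplus\Gamma_-$ [HK1, Theorem 7.2].

\section{The fibre}\label{m}
Call a finite-dimensional right $B$-module $V$ \emph{tame} if, for some norm on $V$, there is a constant $C$ such that
\begin{equation}\label{tame}
\sum_k\|mb_k\|^2\le C\|m\|^2\qquad\text{for all }m\in V\text{ and all columns }(b_k).
\end{equation}

\begin{prop}\label{col}
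Let $\Gamma$ be a finite-dimensional covariant calculus, let $\pi$ be a unital $*$-representation of $B$ on a Hilbert space $\H$, and let $\Phi:\Gamma\to\mathcal B(\H)$ be a bimodule map whose kernel contains no nonzero subcomodule. Then the fibre of $\Gamma$ is tame.
\end{prop}
\begin{pf}
Fix a $\K$-embedding $\iota:\T\to U$ into a $U_q(\mathfrak g)$-module with coefficient matrix $u$, and give $\T$ the induced inner product. Let $U'$ be any module, with coefficient matrix $u'$. A $\K$-linear map $\varphi:\T\to U'$ defines a column vector $e^\varphi$ of elements of $\Gamma$ by $e^\varphi(X)=u'\varphi X$. Every vector over $\Gamma$ that transforms under the coaction by $u'$ has this form, and
$$
\sum_k\|[e^\varphi_k]\|^2=\mathrm{Tr}\,\varphi^*\varphi .
$$

Put $e=e^\iota$. Then $e^\varphi=(u'\varphi\iota^*u^*)\,e$, and the matrix in parentheses has entries in $B$ because $\varphi\iota^*$ is $\K$-linear. As $u'$ is unitary,
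$$
\Phi(e^\varphi)^*\Phi(e^\varphi)=\Theta(\varphi^*\varphi),\qquad\text{where }\
\Theta(a)=\Phi(e)^*\pi(u\iota a\iota^*u^*)\Phi(e).
$$
The linear map $\Theta$ is defined on the finite-dimensional $C^*$-algebra $\mathrm{End}_\K(\T)$ and does not depend on $U'$. If $a\ge0$ is nonzero, then the entries of $e^{\iota a^{1/2}}$ span a nonzero subcomodule, so $\Theta(a)\ne0$. By compactness, $\mathrm{Tr}\,a\le C\|\Theta(a)\|$ for all $a\ge0$. Hence
$$
\sum_k\|[e_k^\varphi]\|^2\le C\|\Phi(e^\varphi)\|^2
$$
with $C$ independent of $U'$ and $\varphi$.

Let $(b_k)$ be a column. The vector $(e_jb_k)_{j,k}$ transforms by a tensor product of coefficient matrices, so it is some $e^\varphi$. Since $\sum b_k^*b_k=1$, its image under $\Phi$ has norm at most $\|\Phi(e)\|$. Therefore $\sum_{j,k}\|[e_j]b_k\|^2\le C\|\Phi(e)\|^2$. The $[e_j]$ span the fibre, so (\ref{tame}) follows.
\end{pf}

The next proof uses coefficients of minimal weight as normal elements, a device that goes back to Y.~Soibelman [So]. Related statements are known for graded modules over $B_0$ [HK1, Section 4] and for Fourier algebras of quantum groups [FL].

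\begin{prop}\label{char}
A tame module $V$ is a direct sum of one-dimensional modules given by characters $\tau|_B$, $\tau\in T$.
\end{prop}
\begin{pf}
\emph{Step 1: $p=z_{vv}$ acts unipotently.} Let $\R$ be the algebra generated by all $t_\zeta$ and $t_\zeta^*$, graded by $\deg t_\zeta=1$ and $\deg t_\zeta^*=-1$. Then $\R_0=B_0$, and $\R$ is strongly graded by (\ref{r3}). Let $V'$ be a simple $B_0$-subquotient of $V$. Then $W=V'\otimes_{B_0}\R$ is a graded simple module with $W_0=V'$. We write $\equiv$ for equality of actions on $W$.

Choose a weight vector $\xi$ of minimal weight $\mu$ subject to $x=t_\xi\not\equiv0$. Choose a weight vector $\eta$ of minimal weight $\nu$ subject to $y=t_\eta^*\not\equiv0$. For $\zeta$ of weight $\sigma$, the relations (\ref{r1}), (\ref{r2}) and their adjoints give
\begin{equation}\label{normal}
\begin{aligned}
xt_\zeta&\equiv q^{\langle\mu,\sigma\rangle-|\varpi|^2}t_\zeta x,&\qquad
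xt_\zeta^*&\equiv q^{|\varpi|^2-\langle\mu,\sigma\rangle}t_\zeta^*x,\\
yt_\zeta&\equiv q^{\langle\nu,\sigma\rangle-|\varpi|^2}t_\zeta y,&
yt_\zeta^*&\equiv q^{|\varpi|^2-\langle\nu,\sigma\rangle}t_\zeta^*y .
\end{aligned}
\end{equation}
The kernels and images of $x$ and $y$ are thus graded submodules, so $x$ and $y$ act bijectively.

We have $xy\equiv\gamma\,yx$ with $\gamma=q^{|\varpi|^2-\langle\mu,\nu\rangle}\ge1$. Hence
$$
x^ny^n\equiv\gamma^{n(n-1)/2}(xy)^n .
$$
The left side is a matrix coefficient at the $\K$-fixed vector $v^{\otimes n}\otimes v'^{\otimes n}$. By tameness its norm on $V'$ is at most $C^n$. As $xy$ is invertible on $V'$, it follows that $\gamma=1$. So $\mu=\nu$ is an extremal weight. We may therefore take $\xi=\eta$ to be a member of the orthonormal basis in (\ref{r3}).

The operator $c=xy\equiv yx$ commutes with $x$. It therefore has the same finite set of nonzero eigenvalues on every $W_n$. For basis vectors $\zeta\ne\xi$ we have $\delta=|\varpi|^2-\langle\mu,\sigma\rangle>0$, and (\ref{normal}) gives
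$$
t_\zeta c\equiv q^{2\delta}ct_\zeta,\qquad t_\zeta^*c\equiv q^{-2\delta}ct_\zeta^* .
$$
An eigenvector whose eigenvalue has maximal modulus is thus killed by all these $t_\zeta$. By the second identity in (\ref{r3}) its eigenvalue is $\theta_\xi^{-1}$. An eigenvector whose eigenvalue has minimal modulus is killed by all these $t_\zeta^*$. By the first identity its eigenvalue is $1$. So $\theta_\xi\le1$, which means $\mu=\varpi$. Now minimality gives $t_\zeta\equiv0$ for $\zeta\perp v$, and (\ref{r3}) gives $p\equiv1$.

\emph{Step 2: $B_0$ acts through $\eps$.} Take the column $(b_k)$ of $w=v\otimes v'$ in a basis beginning with $w$. Then $b_1=p$, $\eps(b_k)=0$ for $k\ne1$, and the $b_k$ have the same span as the $z_{\xi\eta}$. By (\ref{tame}) the powers of $p$ are bounded on $V$, so the unipotent element $p$ acts as the identity. For $k\neq1$, the $n$-th power of the column has the entries $p^jb_kp^{n-1-j}$, $0\le j<n$, in $n$ different positions. Hence $n\|mb_k\|^2\le C\|m\|^2$ for all $n$, and $mb_k=0$.

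\emph{Step 3.} By (\ref{strong}) and Step 2, $B_\nu\cap B^+$ acts as zero. So $b\in B_\nu$ acts as $\eps(b)g_\nu$, where $g$ is a representation of the abelian group $Z^\perp$. It is bounded, by (\ref{tame}) applied to the elements $c_{w,w}$ in (\ref{strong}). Therefore it is a direct sum of unitary characters $\nu\mapsto\tau^\nu$.
\end{pf}

\section{The Dirac operator}\label{d}
In this section $Z=T$, $\Gamma=\Gamma_{\mathrm{hor}}$ and $\T=\D$. Fix a $U_q(\mathfrak g)$-module $U$ containing $\T$ as a $\K$-submodule, and put
$$
\E_k=\Hom_\K(U^{\otimes k},A)=\bigoplus_\lambda\E_k^\lambda,\qquad
\E_k^\lambda=\Hom_\K(U^{\otimes k},A_\lambda).
$$
This is a $B$-bimodule by multiplication in $A$. We give it the norm $\|\psi\|^2=\sum_a\|\psi(u_a)\|^2$, where $u_a$ is an orthonormal weight basis of $U^{\otimes k}$. We have $\E_0=B$, and extension by zero on $\T^\perp$ makes $\Gamma$ a direct summand of the bimodule $\E_1$.

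The only analytic input is the following growth estimate. For $SU_q(n)$, a related qualitative statement appears in [VY].

\begin{prop}\label{poin}
There are $\kappa,C>0$ such that for all $\lambda\ne0$ and $f\in B\cap A_\lambda$,
$$
q^{\kappa|\lambda|-C}\|f\|\le\|df\|\le q^{C|\lambda|}\|f\| .
$$
\end{prop}
\begin{pf}
The upper bound holds because a fixed element of $U_q(\mathfrak g)$ has norm at most $q^{C|\lambda|}$ on $V_\lambda$. For the lower bound write $f=\sum c_{\xi_k,x_k}$ with $\K$-fixed vectors $x_k$. By (\ref{schur}) it suffices to show that $\max_i\|E_ix\|\ge q^{\kappa|\lambda|-C}$ for all unit vectors $x\in V_\lambda$ of weight zero. The left side never vanishes, so we may assume that $|\lambda|$ is large.

Let $s_{i_1}\cdots s_{i_l}$ be a reduced word for the longest element of the Weyl group. Let $\pi_i$ be the pull-back to $A$ of the standard representation of $\C_{q_i}[SU_2]$ on $\ell^2(\mathbb N_0)$, with basis $e_n$. Put $\pi_\tau=\pi_{i_1}\otimes\dots\otimes\pi_{i_l}\otimes\tau$. By [RY, Theorem 5.2 and Proposition 4.3],
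$$
h(f)=\int_T\mathrm{Tr}(\varrho\,\pi_\tau(f))\,d\tau ,
$$
where $\varrho$ is a positive diagonal operator whose entry at $e_n^{\otimes l}$ is at least $q^{-C(n+1)}$. So the state $\phi_n=\int_T(e_n^{\otimes l},\pi_\tau(\cdot)e_n^{\otimes l})\,d\tau$ is dominated by $q^{C(n+1)}h$. With (\ref{schur}) we obtain
\begin{equation}\label{small}
|\phi_n(c_{x,x})|^2\le\phi_n(c_{x,x}^*c_{x,x})\le\frac{q^{C(n+1)}}{\dim_qV_\lambda}\le q^{C(n+1)-2\langle\lambda,\rho\rangle}.
\end{equation}

The state $(e_n,\pi_i(\cdot)e_n)$ acts on $V_\lambda$ by a contraction $P_i$, and
$$
\phi_n(c_{x,x})=(x,P_{i_1}\cdots P_{i_l}x).
$$
Decompose $x=\sum_jx_j$ according to the spin $j$ for the $i$-th copy of $U_{q_i}(\mathfrak{sl}_2)$, and put $Q=q_i^{-2}$. The zero-weight coefficient of spin $j$ is a little $q$-Legendre polynomial [Ko]. This gives $(x,P_ix)=\sum_jp_j\|x_j\|^2$, where
$$
p_j=\sum_{k=0}^j\frac{(Q^{-j};Q)_k(Q^{j+1};Q)_k}{(Q;Q)_k^2}\,Q^{(n+1)k}.
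$$
The $k$-th term has modulus at most $(Q;Q)_\infty^{-2}Q^{(n+1-j)k}$, and $|p_j|\le1$. Hence $1-p_j\le CQ^{n-j}$ for all $j\ge1$, while $p_0=1$. Moreover
$$
\|E_ix\|^2=\sum_j[j]_{q_i}[j+1]_{q_i}\|x_j\|^2\ge C^{-1}\sum_{j\ge1}Q^{-j}\|x_j\|^2 .
$$
It follows that $\|P_ix-x\|^2\le2-2(x,P_ix)\le Cq_i^{-2n}\|E_ix\|^2$. Telescoping gives
$$
|1-\phi_n(c_{x,x})|\le C\max_iq_i^{-n}\|E_ix\| .
$$
Take the largest $n$ for which the right side of (\ref{small}) is at most $1/4$. Then $n\ge|\lambda|/C$, and the left side of the last inequality is at least $1/2$. The claim follows.
\end{pf}

Let $(u_{ba})$ be the coefficient matrix of $U^{\otimes k}$ and define $e_b\in\E_k$ by $e_b(u_a)=u_{ba}$. The $e_b$ form a basis of $\E_k$ as a left $B$-module, and the coordinates of $\psi$ are $f_b=\sum_a\psi(u_a)u_{ba}^*\in B$. Consequently the product
$$
(\omega\otimes\psi)(X\otimes w)=\omega(X)\psi(w)
$$
identifies $\E_1\otimes_B\E_k$ with $\E_{k+1}$, and $\Gamma^{\otimes_Bk}$ with a direct summand of $\E_k$. For $\omega\in\Gamma$ the operator $L_\omega\psi=\omega\otimes\psi$ is bounded, uniformly in $k$. Define
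$$
\nabla:\E_k\to\E_{k+1},\qquad\nabla\Bigl(\sum f_be_b\Bigr)=\sum df_b\otimes e_b .
$$
This is a comodule map, so it sends $\E_k^\lambda$ to $\E_{k+1}^\lambda$ and has a formal adjoint $\nabla^*$. For the left action of $f\in B$ we have
\begin{equation}\label{comm}
[\nabla,f]=L_{df},\qquad[\nabla^*,f]=-L_{d(f^*)}^* .
\end{equation}

By the bound on right multiplications in Section~\ref{p}, $\|\psi\|^2$ and $\|\nabla\psi\|^2$ agree with $\sum\|f_b\|^2$ and $\sum\|df_b\|^2$ up to factors $q^{\pm Ck}$. If $\psi\in\E_k^\lambda$, then the $f_b$ have components only in those $A_\mu$ with $|\mu-\lambda|\le Ck$. So Proposition~\ref{poin} gives, for $\psi\in\E_k^\lambda$,
\begin{equation}\label{bounds}
\begin{aligned}
\|\nabla\psi\|&\le q^{C(|\lambda|+k+1)}\|\psi\|,\\
\|\nabla\psi\|&\ge q^{\kappa|\lambda|-C(k+1)}\|\psi\|\qquad\text{if }|\lambda|>Ck .
\end{aligned}
\end{equation}

Thus $\nabla$ is large on high isotypic components, but $\nabla^*$ has a large kernel. To overcome this we couple infinitely many copies of the $\E_k$, on widely separated scales.

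Write each integer $n\ge1$ as $2^j(2a+1)$. If $a=0$ we call $n$ a root. Otherwise we call $n$ a child of $a$ and write $a=n'$. This makes the positive integers a forest. Let $k(n)$ be the depth of $n$, so that $k(n)<n$. The children of $a$ are $2a+1,\ 2(2a+1),\ 4(2a+1),\dots$

Put $m_n=q^{N^n}$ and $\ell_n=4N^n/\kappa$. By (\ref{bounds}), we can fix $N$ so large that for every non-root $n$ and every $\psi\in\E_{k(n')}^\lambda$,
\begin{align}
m_n^{-1}\|\nabla\psi\|&\le2^{-n}\|\psi\|&&\text{if }|\lambda|\le\ell_{n-1},\label{weak}\\
m_n^{-1}\|\nabla\psi\|&\ge m_n^2\|\psi\|&&\text{if }|\lambda|>\ell_n .\label{big}
\end{align}
Let $\H$ be the Hilbert space completion of $\bigoplus_{n\ge1}\E_{k(n)}$, with $B$ acting on the left. Define
\begin{equation}\label{Dirac}
(D\psi)_n=(-1)^{k(n)}m_n\psi_n+m_n^{-1}\nabla\psi_{n'}+\sum_{s:\,s'=n}m_s^{-1}\nabla^*\psi_s ,
\end{equation}
where the middle term is omitted if $n$ is a root.

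On each isotypic component $\H^\lambda$, the last two terms define a bounded self-adjoint operator, by (\ref{weak}). Hence $D$ is essentially self-adjoint on the algebraic direct sum $\bigoplus_n\E_{k(n)}$, and we denote its closure by $D$ too. It commutes with the coaction.

\begin{prop}\label{res}
The spectral projection of $D$ for $[-R,R]$ has rank $O((\log R)^C)$ as $R\to\infty$. In particular $(1+D^2)^{-p/2}$ is of trace class for all $p>0$.
\end{prop}
\begin{pf}
Let $R$ be large and let $j$ be minimal with $m_j\ge4R$. Then $N^j=O(\log R)$. Let $\psi\in\H^\lambda$ be a unit vector in the domain of $D$ with $\|D\psi\|\le R$. The sign operator $J=(-1)^{k(n)}$ anticommutes with the last two terms of (\ref{Dirac}). Therefore
$$
\sum_nm_n\|\psi_n\|^2=\mathrm{Re}\,(J\psi,D\psi)\le R ,
$$
and so
\begin{equation}\label{loc}
\sum_{a<j}\|\psi_a\|^2\ge3/4 .
\end{equation}

Suppose that $|\lambda|>\ell_{4j}$, and let $a<j$. Let $n$ be the largest child of $a$ with $\ell_n<|\lambda|$. As $2n$ is also a child of $a$, we have $|\lambda|\le\ell_{2n}$, and hence $n>2j$. Every child $s$ of $n$ exceeds $2n$, so by (\ref{weak}) the last term of $(D\psi)_n$ has norm at most $1$. Now (\ref{Dirac}) and (\ref{big}) give
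$$
m_n^2\|\psi_a\|\le R+m_n+1\le2m_n .
$$
Thus $\sum_{a<j}\|\psi_a\|^2\le4j/m_j^2$, which contradicts (\ref{loc}).

So the spectral subspace in question meets only the $\H^\lambda$ with $|\lambda|\le\ell_{4j}$. By (\ref{loc}) it projects injectively into the sum of the $\E_{k(a)}^\lambda$ with $a<j$ and $|\lambda|\le\ell_{4j}$. This sum has dimension at most
$$
j(\dim U)^j\sum_{|\lambda|\le\ell_{4j}}(\dim V_\lambda)^2=O((\log R)^C).
$$
\end{pf}

\section{The differential calculus}\label{k}
We return to an arbitrary pair $(I,Z)$ and prove the main results.

\begin{thm}\label{A}
For a finite-dimensional covariant calculus $\Gamma$ over $B$ the following are equivalent:
\begin{itemize}
\item[(a)] There are a unital $*$-representation of $B$ on a Hilbert space $\H$ and an injective bimodule map $\Phi:\Gamma\to\mathcal B(\H)$.
\item[(b)] The fibre of $\Gamma$ is a direct sum of characters $\tau|_B$, $\tau\in T$.
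\item[(c)] The tangent space of $\Gamma$ is contained in the space $\D$ of (\ref{DD}).
\end{itemize}
In this case one can arrange that $\Phi(df)=i[D,f]$ for a closed equivariant operator $D$, which is self-adjoint if $\Gamma$ is a $*$-calculus.
\end{thm}
\begin{pf}
Propositions~\ref{col} and \ref{char} show that (a) implies (b).

By (\ref{leib}), the transpose of the action on the fibre is $X\mapsto X(\,\cdot\,g)-X(g)\eps$. Its eigenvectors for the character $\tau$ are the $\tau$-derivations. So (b) implies (c) by Proposition~\ref{der}. Conversely, $\D$ is spanned by such eigenvectors, and hence so is its invariant subspace $\T$. Thus (c) implies (b).

Assume (b). Choose a basis of $\T$ consisting of $\tau_a$-derivations $X_a$, and put $\|\omega\|^2=\sum_a\|\omega(X_a)\|^2$. Since $(\omega g)(X_a)=\omega(X_a)(\tau_a\tr g)$, the map $L_\omega:g\mapsto\omega g$ is bounded from $L^2(B)$ to $L^2(\Gamma)$. On $\H=L^2(B)\oplus L^2(\Gamma)$, the map $\Phi(\omega)=iL_\omega$ is an injective bimodule map, and $\Phi(df)=i[d,f]$. The operator $d$ is a direct sum of finite matrices and hence closable.

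For a $*$-calculus take instead the closure $D$ of $d+d^*$ and $\Phi(\omega)=i(L_\omega-L_{\omega^*}^*)$. This $D$ is self-adjoint, being a direct sum of Hermitian matrices. The computation (\ref{comm}) gives $i[D,f]=\Phi(df)$.
\end{pf}

\begin{cor}
On a quantum flag manifold $M$, the finite-dimensional covariant calculi with a faithful bounded realization are exactly the quotients of $\Gamma_{\mathrm{hor}}$ whose tangent spaces are sums of some of the $\T_r^\pm$. One of them has the classical dimension $2\dim_\C M$ if and only if $M$ is irreducible.
\end{cor}

For example, the calculus built in [OS] from Lusztig's root vectors on the full flag manifold of $SU_q(n)$, $n\ge3$, has no such realization, since its tangent space has non-simple roots among its weights.

Faithfulness can be dropped at the cost of passing to a quotient. If $\Phi:\Gamma\to\mathcal B(\H)$ is any bimodule map, then the largest subcomodule of $\ker\Phi$ is a subbimodule. By Propositions~\ref{der}--\ref{char}, the quotient of $\Gamma$ by it has its tangent space in $\D$. For $B=A$ this gives an analogue of Schm\"udgen's theorem for all finite-dimensional left-covariant calculi: $\Phi(df)=0$ for every $f$ in the algebra $B_0$ of the full flag manifold.

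By a \emph{spectral triple} over $B$ we mean a faithful unital $*$-representation on $\H$ and a self-adjoint operator $D$ with compact resolvent, such that each $f\in B$ preserves the domain of $D$ and $[D,f]$ is bounded. Let $\Omega B$ be the universal differential algebra, with differential $\delta$. Let $\mathcal J$ be the graded ideal whose part of degree $k$ is the kernel of
$$
f_0\,\delta f_1\cdots\delta f_k\mapsto i^kf_0[D,f_1]\cdots[D,f_k].
$$
Connes' differential algebra is $\Omega_DB=\Omega B/(\mathcal J+\delta\mathcal J)$ [C]. The \emph{maximal prolongation} of a calculus $\Gamma=\Omega^1B/\mathcal N$ is the quotient of $\Omega B$ by the ideal generated by $\mathcal N$ and $\delta\mathcal N$.

\begin{thm}\label{B}
A finite-dimensional covariant calculus $\Gamma$ over $B$ is isomorphic to $\Omega^1_DB$ for some spectral triple if and only if $B$ is the algebra of a quantum flag manifold, that is $Z=T$, and $\Gamma=\Gamma_{\mathrm{hor}}$.

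In this case the operator (\ref{Dirac}) defines an equivariant spectral triple which is $p$-summable for all $p>0$, and $\Omega_DB$ is the maximal prolongation of $\Gamma_{\mathrm{hor}}$.
\end{thm}
\begin{pf}
Let $\Gamma\simeq\Omega_D^1B$. Then $\Gamma$ is a $*$-calculus, and $\T\subset\D$ by Theorem~\ref{A}. For $r\notin I$, let $B^{(r)}\subset B_0$ be the flag algebra of the maximal parabolic subgroup belonging to $r$. All summands of (\ref{DD}) other than $\T_r^\pm$ vanish on $B^{(r)}$.

We claim that $d$ does not vanish on $B^{(r)}$. Otherwise $B^{(r)}$ commutes with $D$ and preserves its finite-dimensional eigenspaces. A finite-dimensional $*$-representation is tame when regarded as a right module of row vectors, because $\sum_k\mathrm{Tr}\,b_k^*b_k$ equals its dimension for every column. By Proposition~\ref{char}, applied to $B^{(r)}$, this algebra then acts on $\H$ through $\eps$. This contradicts faithfulness.

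It follows that every $r\notin I$ is admissible, so $Z=T$. By Proposition~\ref{der} it also follows that $\T$ contains $\T_r^+$ or $\T_r^-$ for each $r\notin I$. It remains to see that $\T^\dagger=\T$. If $\sum f_j\,dg_j=0$, then $\sum d(g_j^*)f_j^*=0$. For $X\in\T$ this gives $\sum(X\tr g_j^*)f_j^*=0$, and hence $\sum f_j(X^\dagger\tr g_j)=0$. So $f\,dg\mapsto\eps(f)X^\dagger(g)$ is a well-defined functional on the fibre, which means $X^\dagger\in\T$. Thus $\T=\D$.

Conversely, let $Z=T$ and $\Gamma=\Gamma_{\mathrm{hor}}$, and take $\H$ and $D$ from Section~\ref{d}. For a non-root $n$, let $L_\omega^{(n)}$ be $L_\omega$ regarded as a map from the summand $n'$ to the summand $n$. The series
$$
\Phi(\omega)=i\sum_nm_n^{-1}\bigl(L_\omega^{(n)}-(L_{\omega^*}^{(n)})^*\bigr)
$$
converges in norm and defines a bimodule map $\Gamma\to\mathcal B(\H)$. By (\ref{comm}), $i[D,f]=\Phi(df)$ on the core $\bigoplus_n\E_{k(n)}$, which is $B$-invariant. So $B$ preserves the domain of $D$ and the commutators are bounded. By Proposition~\ref{res} we have a spectral triple with the stated summability.

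Apply $\Phi(\chi_1)\cdots\Phi(\chi_k)$, where $\chi_j\in\Gamma$, to the vector $1\in\E_0$ at the root $n=1$. Take the component at a fixed descendant of depth $k$. Only the direct path contributes, and the result is
$$
\chi_1\otimes\dots\otimes\chi_k\in\Gamma^{\otimes_Bk}\subset\E_k
$$
times a nonzero constant independent of the $\chi_j$. Hence the map $\Gamma^{\otimes_Bk}\to\mathcal B(\H)$ induced by $\Phi$ is injective for every $k$. In particular $\Omega_D^1B\simeq\Gamma$. Since $\Omega B$ is the tensor algebra of $\Omega^1B$ over $B$, it also follows that $\mathcal J$ is the ideal generated by $\mathcal N$. So $\mathcal J+\delta\mathcal J$ is generated by $\mathcal N$ and $\delta\mathcal N$.
\end{pf}

The de Rham complex of an irreducible quantum flag manifold is by definition the maximal prolongation of $\Gamma_+\oplus\Gamma_-$ [HK3]. We obtain:

\begin{cor}
For every irreducible quantum flag manifold and every $q>1$, the Heckenberger--Kolb de Rham complex is isomorphic, as a differential graded algebra, to Connes' algebra $\Omega_D\C_q[M]$ of an equivariant spectral triple which is $p$-summable for all $p>0$.
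\end{cor}

\end{document}
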